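\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{thm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sB}{\mathscr B}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\frU}{\mathfrak U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Deflt}{\operatorname{Def}^{\mathrm{lt}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\title[A direct approach to the Kodaira problem for $\mathrm c_1 = 0$]{A direct approach to the Kodaira problem for K\"ahler spaces with torsion canonical class}
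\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K\"ahler spaces, algebraic approximation, locally trivial deformations, K\"ahler potentials}
\subjclass[2020]{32J27, 32G05, 14E30}

\begin{document}

\begin{abstract}
Graf and Schwald proved that projective fibres are dense in the semiuniversal locally trivial deformation of a compact K\"ahler klt space with torsion canonical class, provided that the base is smooth.
We give a simpler proof, which writes down positive line bundles on the singular fibres themselves.
It needs no simultaneous resolution, no variation of Hodge structure, no stability theorem for K\"ahler spaces and no projectivity criterion for Moishezon spaces.
A short additional argument removes the assumption on the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kodaira problem}

Can a compact K\"ahler space be made projective by an arbitrarily small deformation?
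For smooth surfaces the answer is yes~\cite{Kod63}, while for manifolds of dimension at least four it can be no~\cite{Voi04}.
Peternell conjectured a positive answer for minimal models, and these are in general singular.
The basic result in Kodaira dimension zero is the following.

\begin{thm}[{Graf--Schwald, \cite[Thm.~1.2]{GS21}}] \label{main}
Suppose that the normal compact K\"ahler space $X$ is klt, that $K_X \sim_\Q 0$, and that $\Deflt(X)$ is smooth.
Then the semiuniversal locally trivial deformation $\frX \to \Deflt(X)$ is a strong algebraic approximation of $X$: its projective fibres are dense near the base point.
\end{thm}

\subsection{The known proof}

Graf and Schwald show that contraction with a K\"ahler class gives a surjection $\alpha_\omega \colon \HH^1(X, \sT_X) \to \HH^2(X, \sO_X)$.
They get from there to projective fibres in four steps.
\begin{itemize}
\item[\textsf{(A)}] The family is resolved simultaneously. The Kodaira--Spencer maps of the two families are compared, and the pullback of $\omega$ is perturbed to a K\"ahler class.
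\item[\textsf{(B)}] The Green--Voisin criterion~\cite[Prop.~5.20]{Voi03}, which rests on variations of Hodge structure, is applied to the resolved family. Hence a dense set of fibres of $\frX$ is Moishezon.
\item[\textsf{(C)}] By Bingener's stability theorem~\cite[Thm.~6.3]{Bin83}, these fibres are K\"ahler.
\item[\textsf{(D)}] By a theorem of Namikawa~\cite{Nam02}, a K\"ahler Moishezon space with rational singularities is projective.
\end{itemize}

\subsection{Main results}

We prove Theorem~\ref{main} with a single computation in place of \textsf{(A)}--\textsf{(D)}.
The local potentials of a K\"ahler metric satisfy $\varphi_j - \varphi_i = \im f_{ij}$, where the $f_{ij}$ are holomorphic and the \v Cech coboundary $c = \delta f$ consists of real constants.
We move $c$ to a nearby rational cocycle $\lambda$, and solve
\[ \delta F = \lambda \]
on a nearby fibre by the implicit function theorem.
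If $\ell \lambda$ is integral, the functions $\exp(2 \pi \ii \ell F_{ij})$ define a line bundle on that fibre.
This bundle is positive because $F$ is close to $f$, so the fibre is projective.

This is carried out in Theorem~\ref{criterion}.
The only substantial results used there are Grauert's coherence and embedding theorems.
In particular, the singularities of $X$ enter only through the surjectivity of $\alpha_\omega$ and of $\HH^2(X, \R) \to \HH^2(X, \sO_X)$.
These two facts are known, and we include short proofs of both.

The proof of Theorem~\ref{main} is complete at the end of Section~\ref{sec surj}.
In Section~\ref{sec sing} we observe that the functions $F_{ij}$ also produce vector fields on $\Deflt(X)$, with the following consequence.

\begin{thm} \label{main 2}
Theorem~\ref{main} holds without the assumption that $\Deflt(X)$ is smooth.
\end{thm}

In substance this is a theorem of Bakker, Guenancia and Lehn~\cite[Thm.~B]{BGL22}, and we claim only the proof.
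It covers the three cases of~\cite[Cor.~1.7]{GS21} at once.
It does not decide whether $\Deflt(X)$ is in fact smooth.

\subsection{Related work}

The proof in~\cite{BGL22} uses singular Ricci-flat metrics to construct a suitable family over a smooth base, and relies on~\cite{GS21} to find projective fibres in it.
Recently Hacon and Wang~\cite{HW26} proved Peternell's conjecture for canonical singularities.
They build their family from Hamiltonian automorphisms, and they too detect projectivity on a resolution.

Several of the ideas below are borrowed.
Reaching rational classes by a submersion argument is the idea of the Green--Voisin criterion; see also Buchdahl~\cite{Buc08}.
Our handling of potentials is in the spirit of Grauert~\cite[\S 3]{Gra62} and Bingener~\cite{Bin83}, and hypothesis~(a) of Theorem~\ref{criterion} is Bingener's condition.
Theorem~\ref{surj} is~\cite[Thm.~4.1]{GS21}, and the Hodge--Riemann argument in its proof is theirs.
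We only shorten the surrounding reductions by means of a trace map.
Deforming along the contraction of a bivector field with a K\"ahler class appears in Hitchin~\cite{Hit12} and in~\cite{HW26}.
The latter paper also corrects a cochain of functions, order by order, so that its coboundary stays constant.

\section{Basic facts and conventions}

\subsection*{Deformations}

A \emph{deformation} of a reduced compact complex space $X$ is a proper flat map $\pi \colon \frX \to S$ to a germ $(S, 0)$, with fibres $X_s$ and an identification $X_0 = X$.
It is \emph{locally trivial} if near each point of $X$ it is isomorphic over $S$ to $U \times S$, with $U \subset X$ open.
We write $A = \sO_{S, 0}$, with maximal ideal $\mm$.

Let $\pi$ be locally trivial.
A tangent vector $\xi \in T_0 S$ induces a deformation $X_\xi$ over $\C[\eps]$, where $\eps^2 = 0$.
On an open cover $\{ U_i \}$ of $X$, choose $\C$-algebra sections $\theta_i$ of $\sO_{X_\xi} \to \sO_X$.
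Then $\theta_j - \theta_i = \eps v_{ij}$ for a cocycle $v$ of vector fields, and $\kappa(\xi) = [v] \in \HH^1(X, \sT_X)$ is the \emph{Kodaira--Spencer class}.
By~\cite[Cor.~0.3]{FK87} there is a \emph{semiuniversal} locally trivial deformation $\frX \to \Deflt(X)$.
Every locally trivial deformation of $X$ is a pullback of it, and its map $\kappa$ is bijective.

\subsection*{Cochains}

We use \v Cech cochains on finite open covers of $X$ and $\frX$, with $(\delta h)_{ijk} = h_{jk} - h_{ik} + h_{ij}$.
We refine the cover and shrink $S$ without comment, finitely many times.
With this convention, cochains lift along any surjection of sheaves.
Also, every class in $\HH^2(X, \Z) = (R^2 \pi_* \Z)_0$ is represented by a cocycle on $\frX$.

The next lemma is a standard form of cohomology and base change, cf.~\cite[Ch.~III]{BS76}.
The base $S$ may be arbitrary.

\begin{lem} \label{extend}
Let $W$ be a finite-dimensional complex vector space of locally constant $2$-cocycles on $\frX$ which maps onto $\HH^2(X, \sO_X)$.
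Let $z$ be a $2$-cocycle of $\sO_\frX$.
Then any decomposition $z|_X = \delta h + w$ with $w \in W$ extends to a decomposition
\[ z = \delta F + a \quad \text{on } \frX. \]
Here $F$ is a $1$-cochain of $\sO_\frX$ with $F|_X = h$, and $a \colon S \to W$ is holomorphic with $a(0) = w$.
\end{lem}

\begin{proof}
View a finitely generated $A$-module $M$ as the germ of a coherent sheaf, and let $Q(M)$ be the cokernel of $W \otimes_\C M \to (R^2 \pi_* \pi^* M)_0$.
If $\wt h$ is any lift of $h$, then the cocycle $z - \delta \wt h - w$ has values in $\mm \sO_\frX = \pi^* \mm$.
So it suffices to show that $Q(\mm) = 0$.

We show that $Q = 0$.
The module $Q(M)$ is finitely generated, because higher direct images of coherent sheaves under proper maps are coherent~\cite[Ch.~III]{BS76}.
As $\pi$ is flat, $Q$ takes short exact sequences to sequences that are exact in the middle.
Every $M$ is filtered by modules $A / \mathfrak p$ with $\mathfrak p$ prime.
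So if $Q \ne 0$, there is a prime $\mathfrak p$ which is maximal subject to $Q(A / \mathfrak p) \ne 0$.
By assumption $\mathfrak p \ne \mm$.
For $t \in \mm \setminus \mathfrak p$, maximality gives $Q(A / (\mathfrak p, t)) = 0$.
Hence $t$ acts surjectively on $Q(A / \mathfrak p)$, contradicting Nakayama's lemma.
\end{proof}

\subsection*{K\"ahler metrics}

A function on a reduced complex space is \emph{smooth}, or \emph{strictly plurisubharmonic}, if it is locally the restriction of such a function under an embedding into an open subset of some $\C^N$.
A \emph{K\"ahler metric} $\omega$ on $X$ is given by smooth strictly plurisubharmonic functions $\varphi_i$ on an open cover, such that
\[ \varphi_j - \varphi_i = \im f_{ij} \]
with $f_{ij}$ holomorphic~\cite{Var89}.
The cocycle $\delta f$ is holomorphic and real, hence locally constant.
So $(\dd f_{ij})$ is a cocycle of $\Omega^1_X$, and cup product with it defines
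\[ \alpha_\omega \colon \HH^1(X, \sT_X) \longrightarrow \HH^2(X, \sO_X), \qquad [v_{ij}] \longmapsto [v_{ij}(f_{jk})]. \]
Up to a nonzero constant, this is the map considered in~\cite{GS21}.

\begin{thm}[{Grauert, \cite[\S 3, Satz~2]{Gra62}; cf.~\cite[Prop.~2.4]{CMM17}}] \label{grauert}
A reduced compact complex space is projective if it carries a hermitian line bundle with local holomorphic frames $\mathbf e_i$ such that the functions $-\log |\mathbf e_i|$ are smooth and strictly plurisubharmonic.
\end{thm}

\subsection*{Singularities}

Finite covers and projective resolutions of compact K\"ahler spaces are K\"ahler~\cite[Prop.~II.1.3.1]{Var89}.
Let $r \colon Y \to X$ be a projective resolution of a normal space of dimension $n$.
Then $R^q r_* \Omega^n_Y = 0$ for $q > 0$, by Grauert--Riemenschneider vanishing~\cite{Tak85}.
If $X$ is klt, then its singularities are \emph{rational}, that is, $R^q r_* \sO_Y = 0$ for $q > 0$.
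See~\cite[Thm.~5.22]{KM98}, and~\cite[\S 3]{Fuj22} for the analytic setting.

The following lemma is well known, cf.~\cite[(12.1.3)]{KM92} and~\cite[Lemma~2.1]{BL21}.
It is also needed in order to apply Bingener's theorem in step~\textsf{(C)}.

\begin{lem} \label{real}
If $X$ is a compact K\"ahler space with rational singularities, then $\HH^2(X, \R) \to \HH^2(X, \sO_X)$ is surjective.
\end{lem}

\begin{proof}
The exponential sequence gives $R^1 r_* \Z = 0$ and $R^1 r_* \sO_Y^* \cong R^2 r_* \Z$.
So for every fibre $E$ of $r$, the group $\HH^2(E, \Z)$ consists of Chern classes of line bundles.
A numerically trivial line bundle on a projective scheme has torsion Chern class~\cite[Cor.~1.4.38]{Laz04}.
Hence the classes of curves span $\HH_2(E, \Q)$.

Every class in $\HH^2(X, \sO_X) = \HH^2(Y, \sO_Y)$ is the image of $[\eta + \overline\eta] \in \HH^2(Y, \R)$ for some holomorphic $2$-form $\eta$.
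This real class vanishes on all curves, hence on all fibres of $r$.
As $R^1 r_* \R = 0$, the Leray spectral sequence shows that it comes from $\HH^2(X, \R)$.
\end{proof}

\section{A criterion for the density of projective fibres} \label{sec crit}

This section replaces steps \textsf{(A)}--\textsf{(D)} of the introduction.
By Lemma~\ref{real}, the following statement contains~\cite[Thm.~3.1]{GS21}.

\begin{thm}[Approximation criterion] \label{criterion}
Let $X$ be a reduced compact complex space with a K\"ahler metric $\omega$, and let $\pi \colon \frX \to S$ be a locally trivial deformation of $X$ with $S$ smooth.
Suppose that the maps
\begin{itemize}
\item[\textup{(a)}] $\HH^2(X, \R) \to \HH^2(X, \sO_X)$ and
\item[\textup{(b)}] $\alpha_\omega \circ \kappa \colon T_0 S \to \HH^2(X, \sO_X)$
\end{itemize}
are surjective.
Then the points $s$ with $X_s$ projective are dense in a neighbourhood of $0$.
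\end{thm}

\begin{proof}
Choose integral $2$-cocycles $e_1, \dots, e_b$ on $\frX$ that induce a basis of $\HH^2(X, \R)$, and let $V$ be their real span.
By~(a), some complex subspace $W \subset V \otimes \C$ maps isomorphically onto $\HH^2(X, \sO_X)$.
We identify these two spaces.
Let $(\varphi_i, f_{ij})$ represent $\omega$.
After adding a real locally constant cochain to $f$, we have $\delta f = c|_X$ for some $c \in V$.

Apply Lemma~\ref{extend} to the decomposition $c|_X = \delta f + 0$, and to some decomposition of each $e_\mu|_X$.
For $\lambda = c + \sum t_\mu e_\mu \in V$, take the corresponding linear combination of the results.
This gives
\begin{equation} \label{key}
\lambda = \delta F(\lambda) + a(\lambda, \cdot) \quad \text{on } \frX, \qquad F(c)|_X = f, \qquad a(c, 0) = 0,
\end{equation}
where the cochain $F(\lambda)$ and the holomorphic map $a(\lambda, \cdot) \colon S \to W$ are affine in $\lambda$.
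Put
\[ Z = \{ (\lambda, s) \in V \times S \mid a(\lambda, s) = 0 \}. \]
For $(\lambda, s) \in Z$ we have $\delta F(\lambda) = \lambda$ on $X_s$.

\begin{clm} \label{open}
Near $(c, 0)$, both projections $Z \to V$ and $Z \to S$ are open maps.
\end{clm}

\begin{proof}[Proof of Claim~\ref{open}]
We show that the partial differentials of $a$ at $(c, 0)$ along $V$ and along $S$ are both surjective.
By the implicit function theorem, $Z$ is then a real manifold near $(c, 0)$ and both projections are submersions.

Restricting~\eqref{key} to $X$ shows that $\lambda \mapsto a(\lambda, 0)$ is the map~(a).
Next let $\xi \in T_0 S$, with $\theta_i$ and $v_{ij}$ as in the definition of $\kappa(\xi)$.
On $X_\xi$ we can write $F_{ij}(c) = \theta_i(f_{ij}) + \eps h_{ij}$, and so
\[ \big( \delta F(c) \big)_{ijk} = c_{ijk} + \eps \big( v_{ij}(f_{jk}) + (\delta h)_{ijk} \big). \]
Comparing with~\eqref{key}, the derivative of $a(c, \cdot)$ along $\xi$ is $-\alpha_\omega(\kappa(\xi))$.
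Up to sign, this is the map~(b).
\end{proof}

\begin{clm} \label{proj}
If $(\lambda, s) \in Z$ is close to $(c, 0)$ and $\lambda \in \bigoplus \Q e_\mu$, then $X_s$ is projective.
\end{clm}

\begin{proof}[Proof of Claim~\ref{proj}]
Let $(\rho_k)$ be a smooth partition of unity subordinate to our cover $\{ \frU_k \}$ of $\frX$, and set $\chi_i(\lambda) = \sum_k \rho_k \im F_{ki}(\lambda)$ on $\frU_i$.
For $(\lambda, s) \in Z$, the cocycle $\delta F(\lambda)$ is real on $X_s$, and hence
\begin{equation} \label{diff}
\chi_j(\lambda) - \chi_i(\lambda) = \im F_{ij}(\lambda) \quad \text{on } X_s.
\end{equation}
In particular, the functions $\varphi_i - \chi_i(c)$ glue to a smooth function on $X$.
Extend it to a smooth function $u$ on $\frX$, and put $\psi_i(\lambda) = \chi_i(\lambda) + u$.
Then $\psi_i(c)|_X = \varphi_i$, and the $\psi_i$ also satisfy~\eqref{diff}.

We check that positivity persists.
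Near a point $x \in X \cap \frU_i$, write $\frX = U \times S$, with $U$ embedded in a ball $B \subset \C^N$ so that $\varphi_i$ has a strictly plurisubharmonic extension $\Phi(z)$ to $B$.
After shrinking, $\psi_i$ has a smooth extension $\Psi(z, s, \lambda)$ to $B \times S \times V$.
Then
\[ \Phi(z) + \Psi(z, s, \lambda) - \Psi(z, 0, c) \]
is another extension of $\psi_i$, and its Levi form in $z$ is positive definite near $(x, 0, c)$.
Since $\pi$ is proper, it follows that for $(\lambda, s) \in Z$ close to $(c, 0)$, at every point of $X_s$ one of the functions $\psi_i(\lambda)|_{X_s}$ is strictly plurisubharmonic.
By~\eqref{diff}, all of them are.

Now choose an integer $\ell > 0$ such that $\ell \lambda$ is integral.
Then $\exp(2 \pi \ii \ell F_{ij}(\lambda))$ is a multiplicative cocycle on $X_s$.
It defines a line bundle with frames $\mathbf e_j = \exp(2 \pi \ii \ell F_{ij}(\lambda)) \, \mathbf e_i$.
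By~\eqref{diff}, setting $|\mathbf e_i| = \exp(-2 \pi \ell \psi_i(\lambda))$ defines a hermitian metric on this bundle.
Theorem~\ref{grauert} applies.
\end{proof}

Replace $Z$ by a neighbourhood of $(c, 0)$ on which both claims hold.
As $Z \to V$ is open, the points with rational $\lambda$ are dense in $Z$.
As $Z \to S$ is open, their images are dense in a neighbourhood of $0$.
The fibres over these images are projective.
\end{proof}

\section{Contraction with a K\"ahler class} \label{sec surj}

It remains to verify hypothesis~(b).

\begin{thm}[{\cite[Thm.~4.1]{GS21}}] \label{surj}
If $X$ is a normal compact klt space with $K_X \sim_\Q 0$, then $\alpha_\omega$ is surjective for every K\"ahler metric $\omega$ on $X$.
\end{thm}

\begin{proof}
We may assume $n = \dim X \ge 2$.
Let $p \colon X_1 \to X = X_1 / G$ be the index one cover~\cite[5.19--5.21]{KM98}.
It is \'etale in codimension one, $X_1$ has canonical singularities, and its canonical sheaf has a global generator $\sigma$.
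Let $r \colon Y \to X_1$ be a projective resolution, and put $g = p \circ r$.
Then $r_* \Omega^n_Y = \sO_{X_1} \sigma$.
The $\sO_X$-linear map
\[ \tau \colon g_* \Omega^n_Y \longrightarrow \sO_X, \qquad h \sigma \longmapsto \frac{1}{|G|} \sum_{\gamma \in G} \gamma^* h, \]
is split by $1 \mapsto \sigma$, so it is surjective on $\HH^2$.
We omit $g^*$ from the notation for forms pulled back from $X$.

\begin{clm} \label{hr}
Every class in $\HH^2(X, g_* \Omega^n_Y)$ is represented by $(\beta \wedge \dd f_{ij} \wedge \dd f_{jk})$ for some $\beta \in \HH^0(Y, \Omega^{n-2}_Y)$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{hr}]
By Grauert--Riemenschneider vanishing, $\HH^2(X, g_* \Omega^n_Y) = \HH^2(Y, \Omega^n_Y)$.
The form $\wt\omega = \ii \partial \overline\partial (\varphi_i \circ g)$ on $Y$ is closed and semipositive, and it is positive on a dense open set.
Since $\dd f_{ij} = 2 \ii \, \partial (\varphi_j - \varphi_i)$, the cocycle in the claim has Dolbeault representative $\beta \wedge \wt\omega^2$, up to a nonzero constant.
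So we need the map
\[ \HH^{n-2, 0}(Y) \longrightarrow \HH^{n, 2}(Y), \qquad \beta \longmapsto [\beta \wedge \wt\omega^2], \]
to be surjective.
The two spaces have the same dimension, by Hodge symmetry and Serre duality, so injectivity suffices.

If $\beta \wedge \wt\omega^2$ is $\overline\partial$-exact, then it is $\dd$-exact for reasons of type.
As $\beta$ is closed, Stokes' theorem gives $\int_Y \beta \wedge \overline\beta \wedge \wt\omega^2 = 0$.
But $\ii^{(n-2)^2} \beta \wedge \overline\beta \wedge \wt\omega^2$ is nonnegative, and it is positive wherever $\beta \ne 0$ and $\wt\omega > 0$.
Hence $\beta = 0$.
\end{proof}

For such a form $\beta$, define $P_\beta \colon \Omega^2_X \to \sO_X$ by $P_\beta(\eta) = \tau(\beta \wedge \eta)$.
The vector fields
\begin{equation} \label{ham}
v_{ij} \colon h \longmapsto P_\beta(\dd f_{ij} \wedge \dd h)
\end{equation}
form a cocycle, because the $\dd f_{ij}$ do.
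Its image under $\alpha_\omega$ is the class of $\tau(\beta \wedge \dd f_{ij} \wedge \dd f_{jk})$.
By Claim~\ref{hr}, these classes exhaust $\HH^2(X, \sO_X)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Apply Theorem~\ref{criterion} to $\frX \to \Deflt(X)$.
Hypothesis~(a) holds by Lemma~\ref{real}, since klt singularities are rational.
Hypothesis~(b) holds by Theorem~\ref{surj}, since $\kappa$ is bijective. \qed

\section{Singular deformation spaces} \label{sec sing}

This section is not needed for Theorem~\ref{main}.
We keep the notation of Section~\ref{sec surj} and let $\pi \colon \frX \to S = \Deflt(X)$ be the semiuniversal family, with no assumption on $S$.
We take $r \colon Y \to X_1$ to be the functorial resolution, so that $r_* \sT_Y = \sT_{X_1}$ by~\cite[Thm.~4.2]{GK14}.

\subsection{Extending bivector fields}

Put $\sB = \mathscr H\!om(\Omega^2_{\frX/S}, \sO_\frX)$.
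By local triviality, the formation of this coherent sheaf commutes with base change.

\begin{lem} \label{bivector}
Each $P_\beta$ extends to a section $\wt P_\beta$ of $\sB$ near $X$.
\end{lem}

\begin{proof}
By Grauert's comparison theorem~\cite[Ch.~III]{BS76}, the $\mm$-adic completion of $(\pi_* \sB)_0$ is the inverse limit of the finite-dimensional spaces $\HH^0(X, \sB / \mm^k \sB)$.
So it suffices to extend $P_\beta$ to each finite order, and we may replace $A$ by an Artinian quotient.

Then $\frX$ is glued from the sheaves $\sO_{U_i} \otimes A$ by automorphisms that are the identity modulo $\mm$.
Taking logarithms, we write them as $\exp(\zeta_{ij})$ with $\zeta_{ij}$ sections of $\sT_X \otimes \mm$.
Local vector fields on $X$ lift uniquely to $X_1$, because $p$ is \'etale in codimension one and $X_1$ is normal, and they lift further to $Y$.
The lifted automorphisms satisfy the cocycle condition on a dense open set, hence everywhere.
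We obtain deformations $\frY \to \frX_1 \to \frX = \frX_1 / G$ over $A$ which are products over each $U_i$.

Every holomorphic $k$-form on $Y$ extends to a relative form on $\frY$, by Deligne's length count~\cite[Thm.~5.5]{Del68}, which we recall.
Let $l = \dim_\C A$.
Filtering $A$ gives $\dim \HH^q(\Omega^k_{\frY/A}) \le l \, h^{k, q}(Y)$.
Since $\Omega^\bullet_{\frY/A}$ resolves the constant sheaf $A$, the left-hand sides add up to at least $l \dim \HH^*(Y, \C)$.
As $Y$ is K\"ahler, equality holds throughout.
The kernel of $\HH^0(\Omega^k_{\frY/A}) \to \HH^0(\Omega^k_Y)$ has dimension at most $(l - 1) \, h^{k, 0}(Y)$, so this map is surjective.

Let $\wt\beta$ and $\wt\sigma$ extend $\beta$ and $\sigma$.
The direct image of $\Omega^n_{\frY/A}$ on $\frX_1$ is locally $\sO_{X_1} \sigma \otimes A$, so it is freely generated by $\wt\sigma$.
The formula for $\tau$, with $\wt\sigma$ in place of $\sigma$, therefore defines an extension $\wt\tau$ with values in $\sO_\frX$.
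Put $\wt P_\beta(\eta) = \wt\tau(\wt\beta \wedge \eta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main 2}}

The construction of~\eqref{key} did not use the smoothness of $S$.
It gives an extension $F = F(c)$ of $f$ such that $\delta F$ is locally pulled back from $S$.
The relative differentials $\dd F_{ij}$ thus form a cocycle.
Hence the $\sO_S$-linear derivations
\[ \wt v_{ij} \colon h \longmapsto \wt P_\beta(\dd F_{ij} \wedge \dd h) \]
form a cocycle on $\frX$, which extends the cocycle $v$ of~\eqref{ham}.

Reglue $\frX \times \Spec \C[\eps]$ by the automorphisms $\mathrm{id} + \eps \wt v_{ij}$.
The result is a locally trivial deformation of $X$, so it is induced by a map $\phi \colon S \times \Spec \C[\eps] \to S$.
The restriction $\phi_0 = \phi|_S$ pulls $\frX$ back to itself.
As $\kappa$ is injective, $\phi_0$ is the identity on $T_0 S$, and so it is an automorphism of the germ $S$.
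Therefore $\phi_0^{-1} \circ \phi$ acts on functions as $\mathrm{id} + \eps D$, where $D$ is a vector field on $S$ with $\kappa(D(0)) = \pm [v]$.

By the proof of Theorem~\ref{surj}, we obtain in this way vector fields $D_1, \dots, D_d$ on $S$ such that the classes $\alpha_\omega(\kappa(D_\mu(0)))$ span $\HH^2(X, \sO_X)$.
Composing their local flows gives a map
\[ \Gamma \colon (\C^d, 0) \times S \longrightarrow S, \qquad \Gamma(0, \cdot) = \mathrm{id}, \qquad \frac{\partial \Gamma}{\partial t_\mu}(0, 0) = D_\mu(0). \]
Let $\nu \colon S' \to S_{\mathrm{red}}$ be a resolution, possibly disconnected, and pull back $\frX$ along $(t, y) \mapsto \Gamma(t, \nu(y))$.
At each point of $\{ 0 \} \times \nu^{-1}(0)$, this family is a deformation of $X$ that satisfies the hypotheses of Theorem~\ref{criterion}.
So its projective fibres are dense in a neighbourhood of $\{ 0 \} \times \nu^{-1}(0)$.
Since $\nu$ is proper and surjective, the image of this neighbourhood contains a neighbourhood of $0$ in $S$. \qed

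\end{document}
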